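\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Proof}{\noindent\textbf{Proof.} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Mt}{\mathbb{M}^3(\kappa,\tau)}
\newcommand{\sd}{\mathbb{S}^2}
\newcommand{\hd}{\mathbb{H}^2}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Totally umbilic surfaces: a short proof]
{Totally umbilic surfaces in homogeneous 3-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Souam--Toubiana classification of totally
umbilic surfaces in the Thurston geometries of nonconstant curvature and
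in the Berger spheres. It rests on a single exact one-form. In
$\sd\times\R$, $\hd\times\R$ and $Sol$ this form leads to global first
integrals, and so to explicit equations for the surfaces. In the other
spaces it cannot be closed.
\end{abstract}

\maketitle

\section{Introduction}

The totally umbilic surfaces of $\R^3$ are found in two steps, see
\cite{Spivak}. If the position $X$ and the unit normal $N$ satisfy
$dN=\lambda\,dX$, then $\lambda$ is constant by the Codazzi equation.
Hence the vector $N-\lambda X$ is constant, and this gives the equation
of a plane or of a sphere. Our purpose is to show that an argument of the
same kind settles the question in the other model geometries.

We deal with the $Sol$ group and with the simply connected homogeneous
spaces $\Mt$, $\kappa\neq4\tau^2$, whose isometry group has dimension
four. R.~Souam and E.~Toubiana \cite{ST} proved the following
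classification theorem. If $\tau\ne0$, then $\Mt$ contains no totally
umbilic surface; the case of the Heisenberg space is due to A.~Sanini
\cite{Sanini}. In the products $\sd(\kappa)\times\R$ and
$\hd(\kappa)\times\R$, each totally umbilic surface extends to a complete
embedded one with a one-parameter group of symmetries, and these can be
listed. In $Sol$ there are exactly two examples up to congruence. We
prove all three statements, with no assumption of completeness or
embeddedness.

Several proofs are known. Those of \cite{ST}, of J.~Van der Veken
\cite{V}, who obtained the local classification in $\Mt$, and of
J.~M.~Manzano and R.~Souam \cite{MS}, who treated all three-dimensional
metric Lie groups, use the curvature tensor of the space and the Lie
bracket of two tangent fields. A spinorial approach to non-existence is
given in \cite{NR}. For the products, \cite{ST} first proves the symmetry
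away from the critical points of $\lambda$, studies the profile curves
through nonlinear differential equations, and then has to exclude gluings
of different pieces; see \cite{SV} and \cite{LS} for more general
products. Another route, mentioned in \cite{ST} and carried out by
B.~Mendon\c{c}a and R.~Tojeiro \cite{MT} and by M.~I.~Jimenez and
R.~Tojeiro \cite{JT}, transfers the Euclidean classification by conformal
maps and then sorts the resulting surfaces into congruence classes.

Our starting point is that of \cite{ST} and \cite{V}: the Codazzi
equation and its integrability condition. In section \ref{Sec.non} we
obtain the equation in all the spaces at once from a symmetry of order
four, with no curvature computation. We write its integrability condition
as the closedness of a one-form, which removes the Lie brackets. The
non-existence argument of these two papers then reduces to evaluating a
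two-form at a point (Theorem \ref{nonexistence}).

The main saving concerns the products. In section \ref{Sec.examples} we
construct all the examples by one computation, as zero sets of elementary
functions. In section \ref{Sec.unicity} we show that there are no others
(Theorem \ref{unicity}). The key observation is that the Euclidean first
integral survives: the horizontal part of $N-\lambda X$ is still
constant. It is defined on the whole surface, so there are no exceptional
points and nothing to glue. The only differential equation to solve is
$f''=\pm f$. Neither conformal models nor the Euclidean classification
are used, and the congruence classes are read off directly.

In section \ref{Sec.Sol} we treat $Sol$ (Theorem \ref{Sol}). The closed
form gives in one line the constraint on the normal found in \cite{ST}
and \cite{MS}. A global first integral then parametrizes the surface.

All surfaces are connected, immersed and, as in \cite{ST}, of class
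$C^3$; Remark \ref{regularity} shows that $C^2$ is enough. Passing to a
double cover if necessary, we fix a unit normal field $N$. Denoting by
$\nb$ the ambient connection, a surface $S$ is totally umbilic when there
is a function $\lambda$ on $S$ such that
\begin{equation}\label{umbilic}
\nb_XN=\lambda X\qquad\text{for all $X$ tangent to $S$.}
\end{equation}

\section{Non-existence of totally umbilic surfaces when $\tau\neq0$}
\label{Sec.non}

We use the following standard description of the ambient spaces, see
\cite{Daniel} and \cite{Scott}. The space $\Mt$ fibers over the simply
connected surface $\M^2(\kappa)$ of curvature $\kappa$, and is the
product $\M^2(\kappa)\times\R$ when $\tau=0$. The unit vertical field
$\xi$ satisfies
\begin{equation}\label{xi}
\nb_X\xi=\tau\,X\times\xi ,
\end{equation}
where $\times$ is the cross product. The isometries preserving $\xi$ act
transitively and include the rotations about each fiber.

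The space $Sol$ is $\R^3$ with the metric $e^{2z}dx^2+e^{-2z}dy^2+dz^2$,
and there we put $\xi=\partial_z$. The maps
\begin{equation}\label{isometries}
(x,y,z)\mapsto(e^{-h}x+x_0,\,e^{h}y+y_0,\,z+h),\qquad
(x,y,z)\mapsto(\pm y,\,x,\,-z)
\end{equation}
are isometries. Neither $Sol$ nor $\Mt$, $\kappa\ne4\tau^2$, has constant
curvature.

On a surface $S$ in any of these spaces we consider the function
$\nu=\ps{N}{\xi}$ and the one-form $\eta$ given by $\eta(X)=\ps{X}{\xi}$.

\begin{lem}\label{codazzi}
For each of these spaces there is a constant $k\neq0$ such that, on every
totally umbilic surface,
\[
d\lambda=k\,\nu\eta .
\]
In particular $d(\nu\eta)=0$. In $\M^2(\kappa)\times\R$ we have
$k=\kappa$.
\end{lem}

\Proof
Each point is fixed by an isometry which preserves $\xi$ up to sign and
acts on the plane $\xi^\perp$ as a quarter turn. In $\Mt$ it is a
rotation about the fiber, and at the origin of $Sol$ it is
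$(x,y,z)\mapsto(-y,x,-z)$. Invariance under this isometry shows that the
Ricci tensor is a multiple of the metric on $\xi^\perp$. Invariance under
its square gives $\Ric(\xi,\xi^\perp)=0$. Thus
\[
\Ric(X,Y)=k_0\ps{X}{Y}-k\ps{X}{\xi}\ps{Y}{\xi},
\]
where $k_0$ and $k$ are constant by homogeneity. We have $k\ne0$, since an
Einstein 3-manifold has constant curvature. In a product, $k_0=k=\kappa$.

With the convention $R(X,Y)=[\nb_X,\nb_Y]-\nb_{[X,Y]}$, equation
\eqref{umbilic} gives $R(X,Y)N=d\lambda(X)Y-d\lambda(Y)X$ for tangent
vectors $X,Y$. Taking them orthonormal, we obtain
\[
d\lambda(Y)=-\ps{R(X,Y)N}{X}=-\Ric(Y,N)=k\,\nu\,\eta(Y).
\]
The form $\nu\eta$ is exact and of class $C^1$, hence closed. \qed

\begin{thm}\label{nonexistence}
If $\tau\neq0$ and $\kappa\neq4\tau^2$, then no surface of $\Mt$,
complete or not, is totally umbilic. In particular none is totally
geodesic.
\end{thm}

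\Proof
At any point of a totally umbilic surface, choose a positive orthonormal
basis $(e_1,e_2,N)$ such that $\xi=\sigma e_1+\nu N$. Then
$\sigma^2+\nu^2=1$, and \eqref{xi} gives $\nb_{e_1}\xi=-\tau\nu e_2$ and
$\nb_{e_2}\xi=\tau(\nu e_1-\sigma N)$. Therefore
\begin{align*}
d\nu(e_2)&=\ps{\lambda e_2}{\xi}+\ps{N}{\nb_{e_2}\xi}=-\tau\sigma,\\
d\eta(e_1,e_2)&=\ps{\nb_{e_1}\xi}{e_2}-\ps{\nb_{e_2}\xi}{e_1}=-2\tau\nu .
\end{align*}
By Lemma \ref{codazzi}, $0=d(\nu\eta)(e_1,e_2)=\tau(\sigma^2-2\nu^2)$.
So $\nu^2=1/3$ and $\sigma^2=2/3$ at every point. Thus $\nu$ is constant,
although $d\nu(e_2)=-\tau\sigma\neq0$. This is a contradiction. \qed

\section{Symmetric totally umbilic surfaces in the product spaces}
\label{Sec.examples}

Rescaling the metric does not affect umbilicity, so we take
$\kappa=\pm1$. We endow $\R^3$ with the bilinear form
$\ps{v}{w}=v_1w_1+v_2w_2+\kappa v_3w_3$ and realize $\M^2=\sd$ or $\hd$
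as the quadric $\ps pp=\kappa$, with $p_3>0$ if $\kappa=-1$. Covariant
derivatives on $\M^2$ are obtained from ordinary ones by the projection
$w\mapsto w-\kappa\ps wp\,p$. Points of $\M^2\times\R$ are written
$(p,t)$.

Consider a vector $v\in\R^3$ and a function $f:\R\to\R$ such that
\begin{equation}\label{pair}
f''=\kappa f,\qquad \ps vv+f'^2-\kappa f^2=1 .
\end{equation}
The first equation makes $f'^2-\kappa f^2$ constant, so the second is a
condition on constants. We set
\[
\Sigma(v,f)=\{(p,t)\in\M^2\times\R\ :\ \ps vp+f(t)=0\}.
\]

\begin{lem}\label{level}
Each component of $\Sigma(v,f)$ is a properly embedded, complete,
analytic and totally umbilic surface, with $\lambda=\kappa f(t)$ and
$\nu=f'(t)$.
\end{lem}

\Proof
Along $\Sigma(v,f)$, the gradient of $\ps vp+f(t)$ is
$N=(v+\kappa fp,\,f')$. It has length one by \eqref{pair}. So
$\Sigma(v,f)$ is a regular level set of an analytic function, and it is
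complete because it is closed. Along it we have
\[
dN=\kappa f\,(dp,dt)+\kappa f'\,(p,0)\,dt .
\]
The projection removes the last term, and \eqref{umbilic} follows. \qed

\medskip

If $v=0$, the components are slices $\M^2\times\{t_0\}$. If $f\equiv0$,
we get a cylinder $\Gamma\times\R$ over the geodesic
$\Gamma=\M^2\cap v^\perp$. These surfaces are totally geodesic. In the
rest of this section we assume $v\ne0$ and $f\not\equiv0$. To normalize
the pair $(v,f)$ we may change its sign, and apply isometries of $\M^2$
and the maps $t\mapsto\pm t+t_0$.

\subsection{The case of $\sd\times\R$}

Put $a=|v|>0$. We have $f=Ae^t+Be^{-t}$, and \eqref{pair} says that
$4AB=a^2-1$. According as $a<1$, $a=1$ or $a>1$, we can therefore reduce
$f$ to $\sqrt{1-a^2}\,\sinh t$, to $e^{-t}$ or to
$\sqrt{a^2-1}\,\cosh t$. After a rotation, $v=(0,0,-a)$. Then
$\ps vp=-a\cos\rho$, where $\rho$ is the distance from $p$ to the pole
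$(0,0,1)$. Solving the resulting equations for $t$, we obtain the
following description.

\begin{prop}\label{listS}
In $\sd\times\R$ the sets $\Sigma(v,f)$ with $v\neq0$, $f\not\equiv0$
are, up to congruence, the following rotational surfaces.
\begin{enumerate}
\item $a\cos\rho=\sqrt{1-a^2}\,\sinh t$, where $0<a<1$. This is a graph
over all of $\sd$, hence a sphere which is not homologous to zero.
\item $\cos\rho=e^{-t}$. This is a graph over an open hemisphere, hence
a topological plane.
\item $a\cos\rho=\sqrt{a^2-1}\,\cosh t$, where $a>1$. This consists of
two opposite graphs over the disk $\rho\le\arcsin(1/a)$, which meet along
its boundary. It is a sphere bounding a ball.
\end{enumerate}
\end{prop}

\subsection{The case of $\hd\times\R$}

Now $f'^2+f^2=1-\ps vv$, so that $\ps vv<1$. According as $v$ is
timelike, null or spacelike, we can reduce it to $(0,0,b)$ with $b>0$, to
$(-1,0,1)$, or to $(-c,0,0)$ with $0<c<1$. A vertical translation then
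gives $f=\sqrt{1-\ps vv}\,\cos t$. In the three cases we use respectively
the coordinates
\begin{align*}
p&=(\sinh\rho\cos s,\ \sinh\rho\sin s,\ \cosh\rho),
 & \ps vp&=-b\cosh\rho,\\
p&=(\sinh\rho-\tfrac12s^2e^\rho,\ se^\rho,\ \cosh\rho+\tfrac12s^2e^\rho),
 & \ps vp&=-e^\rho,\\
p&=(\sinh\rho,\ \cosh\rho\sinh s,\ \cosh\rho\cosh s),
 & \ps vp&=-c\sinh\rho .
\end{align*}
Here $\rho$ is the distance to a point, or the signed distance to a
horocycle or to a geodesic. The translations in $s$ form a group of
elliptic, parabolic or hyperbolic isometries. We arrive at the following
list.

\begin{prop}\label{listH}
In $\hd\times\R$ the components of the sets $\Sigma(v,f)$ with $v\neq0$,
$f\not\equiv0$ are, up to congruence, the following surfaces.
\begin{enumerate}
\item $b\cosh\rho=\sqrt{1+b^2}\,\cos t$, $|t|<\pi/2$, where $b>0$. This
is a rotational sphere, made of two opposite graphs over the disk
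$\sinh\rho\le1/b$.
\item $e^\rho=\cos t$, $|t|<\pi/2$. This is a topological plane,
parametrized by $(s,t)$ and invariant under a parabolic group.
\item $c\sinh\rho=\sqrt{1-c^2}\,\cos t$, $t\in\R$, where $0<c<1$. This is
a topological plane, parametrized by $(s,t)$ and invariant under a
hyperbolic group. It has vertical period $2\pi$.
\end{enumerate}
All are symmetric with respect to the slice $t=0$.
\end{prop}

\begin{rem}
The number $\ps vv=1-\nu^2+\kappa\lambda^2$ is invariant under ambient
isometries, so the surfaces of each list are pairwise non-congruent. They
are the examples of \cite[sections 3 and 4]{ST}, with the same parameters
$a$, $b$, $c$. Indeed, along a profile curve $(\rho,t)$ parametrized by
arclength, $|t'|$ is the length $|\partial_\rho\ps vp|$ of the horizontal
part of $N$. Hence $1-\rho'^2$ equals $a^2\sin^2\rho$, $b^2\sinh^2\rho$,
$e^{2\rho}$ or $c^2\cosh^2\rho$, as it does along the generating curves
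of \cite{ST}.
\end{rem}

\section{Unicity of totally umbilic surfaces in the product spaces}
\label{Sec.unicity}

\begin{thm}\label{unicity}
Every totally umbilic surface $S$ of $\sd\times\R$ or $\hd\times\R$ lies
in a component of some $\Sigma(v,f)$. Thus $S$ is part of a complete,
embedded, totally umbilic surface invariant under a one-parameter group
of isometries. Up to congruence, the latter is a slice, a cylinder over a
geodesic, or one of the surfaces of Propositions \ref{listS} and
\ref{listH}. If $S$ is totally geodesic, it is part of a slice or of a
cylinder over a geodesic.
\end{thm}

\Proof
We regard $p$, $t$ and $N=(n,\nu)$ as functions on $S$, so that
$\eta=dt$. From $\ps np=0$ and $\ps{n}{dp}+\nu\,dt=0$ we get
$\ps{dn}{p}=\nu\,dt$. Hence equation \eqref{umbilic} and Lemma
\ref{codazzi} read
\begin{equation}\label{system}
dn=\lambda\,dp+\kappa\nu\,p\,dt,\qquad d\nu=\lambda\,dt,\qquad
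d\lambda=\kappa\nu\,dt .
\end{equation}
The first and third equations give $dn=d(\lambda p)$. So the vector
\[
v=n-\lambda p
\]
is constant on $S$. The second and third equations say that
\[
dW=LW\,dt,\qquad\text{where}\quad
W=\begin{pmatrix}\kappa\lambda\\ \nu\end{pmatrix},\quad
L=\begin{pmatrix}0&1\\ \kappa&0\end{pmatrix}.
\]
So $e^{-tL}W$ is also constant on $S$. This means that
$\kappa\lambda=f(t)$ and $\nu=f'(t)$ for a solution $f$ of
$f''=\kappa f$. Now
\[
\ps vp=-\kappa\lambda=-f(t),\qquad
\ps vv=1-\nu^2+\kappa\lambda^2=1-f'^2+\kappa f^2 .
\]
Therefore $(v,f)$ satisfies \eqref{pair} and $S$ lies in $\Sigma(v,f)$,
whose components were described in section \ref{Sec.examples}.

Finally, suppose that $\lambda\equiv0$. Then $f(t)=0$ on $S$. Either
$f\equiv0$ and $S$ lies in a cylinder over a geodesic, or the zeros of
$f$ are isolated and $S$ lies in a slice. \qed

\begin{rem}
The pair $(v,f)$ plays the role of the unit spacelike vector which
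represents a sphere in M\"obius geometry. In this language the sets
$\Sigma(v,f)$ correspond to the hyperplane sections obtained in \cite{JT}
from the conformal model. The constant $1-\nu^2+\kappa\lambda^2$ appears
in \cite{V}, where $\lambda$ is also found to be a multiple of a linear
coordinate on $\sd$, after integrating the Gauss formula in local
coordinates.
\end{rem}

\section{Totally umbilic surfaces in the $Sol$ group}\label{Sec.Sol}

We use the orthonormal frame $E_1=e^{-z}\partial_x$,
$E_2=e^{z}\partial_y$, $E_3=\partial_z$, with dual forms
$\omega_1=e^zdx$, $\omega_2=e^{-z}dy$ and $dz$. The Koszul formula gives
\[
\nb E_1=-\omega_1E_3,\qquad \nb E_2=\omega_2E_3,\qquad
\nb E_3=\omega_1E_1-\omega_2E_2 .
\]
A unit field $N=\alpha E_1+\beta E_2+\nu E_3$ along a surface is normal
when
\begin{equation}\label{normal}
\alpha\,\omega_1+\beta\,\omega_2+\nu\,dz=0
\end{equation}
on the surface. The three components of \eqref{umbilic} are then
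\begin{equation}\label{Solsystem}
d\alpha=(\lambda-\nu)\,\omega_1,\qquad
d\beta=(\lambda+\nu)\,\omega_2,\qquad
d\nu=\lambda\,dz+\alpha\,\omega_1-\beta\,\omega_2 .
\end{equation}

Let $F$ be the surface parametrized by $x\in\R$ and $|\theta|<\pi/2$ as
follows:
\begin{equation}\label{F}
y=Y(\theta):=\frac12\int_0^\theta\sqrt{\cos s}\;ds,\qquad
z=\frac12\log\cos\theta .
\end{equation}
We put $y_*=Y(\pi/2)$.

\begin{prop}\label{Solexamples}
The plane $\{y=0\}$ is totally geodesic, and $F$ is totally umbilic with
$\lambda$ nowhere zero. Both are complete, properly embedded and
invariant under the translations in $x$. The surface $F$ is symmetric
with respect to $\{y=0\}$, lies between the planes $\{y=\pm y_*\}$ and is
asymptotic to them.
\end{prop}

\Proof
On the plane we have $\omega_2=0$, so \eqref{normal} and
\eqref{Solsystem} hold with $N=E_2$ and $\lambda=0$. On $F$ we have
$\omega_2=\frac12d\theta$ and $dz=-\frac12\tan\theta\,d\theta$, so they
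hold with $\alpha=0$, $\beta=\sin\theta$ and $\lambda=\nu=\cos\theta$.

The surface $F$ is the graph of an even function $z(y)$, $|y|<y_*$, which
tends to $-\infty$ at both ends. So it is closed, hence complete. For
$\theta\geq0$, the segment parallel to the $y$-axis from a point of $F$
to the plane $\{y=y_*\}$ has length
$e^{-z}(y_*-Y(\theta))\le\frac12(\frac\pi2-\theta)$. This proves the last
assertion. \qed

\begin{thm}\label{Sol}
Every totally umbilic surface $S$ of $Sol$ is congruent to a part of the
plane $\{y=0\}$ or to a part of $F$. In particular, all complete totally
geodesic surfaces of $Sol$ are congruent.
\end{thm}

\Proof
Here $\eta=dz$. If $\Omega$ is the area form of $S$ oriented by $N$, then
$\omega_2\wedge dz=\alpha\,\Omega$ and $dz\wedge\omega_1=\beta\,\Omega$.
Lemma \ref{codazzi} and \eqref{Solsystem} give
\[
0=d\nu\wedge dz=(\alpha\,\omega_1-\beta\,\omega_2)\wedge dz
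=-2\alpha\beta\,\Omega .
\]
So the closed sets $\{\alpha=0\}$ and $\{\beta=0\}$ cover $S$, and the
union of their interiors is dense. In the interior of the first, $E_1$ is
tangent to $S$ and $0=d\alpha(E_1)=\lambda-\nu$. In the interior of the
second we find in the same way $\lambda+\nu=0$. It follows that the
closed sets
\[
S_+=\{\alpha=0,\ \lambda=\nu\},\qquad S_-=\{\beta=0,\ \lambda=-\nu\}
\]
cover $S$. They are disjoint because $N\neq0$, so by connectedness one of
them is $S$. The isometry $(x,y,z)\mapsto(y,x,-z)$ exchanges the two
cases, and we may assume $S=S_+$.

By \eqref{normal}, the last equation of \eqref{Solsystem} now becomes
$d\nu=2\nu\,dz$. Hence
\[
C=\nu e^{-2z}
\]
is constant on $S$. If $C=0$, then $N=\pm E_2$ and $y$ is constant. If
$C\neq0$, we reduce to $C=1$ by reversing $N$ if necessary and applying
an isometry of the first type in \eqref{isometries}, which preserves the
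frame. Then $\nu>0$, and we can write $\beta=\sin\theta$,
$\nu=\cos\theta$ with $|\theta|<\pi/2$. The relation $C=1$ says that
$z=\frac12\log\cos\theta$. The equation $d\beta=2\nu\,\omega_2$ says that
$dy=\frac12\sqrt{\cos\theta}\,d\theta$, so $y-Y(\theta)$ is constant on
$S$. After a translation in $y$, these are the equations \eqref{F}. \qed

\begin{rem}\label{regularity}
The three theorems hold for surfaces of class $C^2$, because such a
surface is of class $C^3$ as soon as it is totally umbilic. (For the
space forms and the products a stronger result is proved in \cite{ST2}.)
To see this, write the surface in local coordinates as a graph
$x_3=u(x_1,x_2)$. Then $N$ is of class $C^1$, $\lambda$ is continuous,
and \eqref{umbilic} reads
\[
\lambda\,dx_i=dN^i+\sum_{j,l}\Gamma^i_{jl}N^l\,dx_j,\qquad i=1,2,3,
\]
where the sum is a one-form of class $C^1$. Taking exterior derivatives
in the sense of distributions, we see that $d\lambda\wedge dx_1$ and
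$d\lambda\wedge dx_2$ are continuous. So $\lambda$ is $C^1$, and the same
equations show that $N$ is $C^2$. Hence
$\partial_iu=-\ps{N}{\partial_i}/\ps{N}{\partial_3}$ is $C^2$ for
$i=1,2$.
\end{rem}

\end{document}
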